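\documentclass{amsart}
\usepackage{hyperref}
\usepackage{enumitem}
\setitemize{leftmargin=*}
\setenumerate{leftmargin=*,label={\rm(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ol}{\overline}
\newcommand{\ti}{\tilde}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for Toda shock waves]{A short proof of the long-time asymptotics for Toda shock waves in the modulation region}
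\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Egorova, Michor, Pryimak and Teschl proved that in the right modulation region a Toda shock wave differs from a modulated two band solution by $O(t^{-1})$. We give a short proof, which compares the Jost solutions with the Baker--Akhiezer function at two neighbouring lattice sites. It needs no inverse scattering, no singular matrix model solution and no singular integral equation. Eigenvalues and resonances are arbitrary, any exponential rate of decay is admitted, and we obtain the asymptotics of $a(n,t)$ itself.
\end{abstract}

\maketitle

\section{Introduction}

We consider the bounded solution of the Toda lattice
\begin{equation}\label{tl}
\begin{aligned}
\dot b(n,t)&=2\big(a(n,t)^2-a(n-1,t)^2\big),\\
\dot a(n,t)&=a(n,t)\big(b(n+1,t)-b(n,t)\big),
\end{aligned}
\qquad (n,t)\in\Z\times\R_+,
\end{equation}
whose initial data $a(n,0)>0$, $b(n,0)\in\R$ satisfy, for some $\rho>0$,
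\begin{equation}\label{decay}
\sum_{n=1}^\infty \E^{\rho n}\big(|a(-n,0)-a|+|b(-n,0)-b|+|a(n,0)-\tfrac12|+|b(n,0)|\big)<\infty .
\end{equation}
Here $a>0$ and $b$ are constants. The left and right backgrounds have the spectra $[\alpha,\beta]:=[b-2a,b+2a]$ and $[-1,1]$. We assume $\beta<-1$, in which case the solution is called a Toda shock wave.

Bloch and Kodama \cite{bk} studied such waves by Whitham averaging, and Venakides, Deift and Oba \cite{vdo} found the periodic behaviour in the middle of the shock. Using nonlinear steepest descent \cite{dz}, Egorova, Michor and Teschl \cite{emt} derived the leading terms in all five principal regions of the $(n,t)$ half plane. The justification in the right modulation region, with error $O(t^{-1})$, is due to Egorova, Michor, Pryimak and Teschl \cite{empt}. The middle region is treated in \cite{em}. The papers \cite{emt,empt,em} rest on a vector Riemann--Hilbert (RH) problem with a symmetry condition, as does the recent work \cite{mp} on Toda soliton condensates. Our purpose is to reach the theorem of \cite{empt} by a shorter route.

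\subsection{The modulation region}
Unless stated otherwise, functions of the spectral parameter $\la$ are considered in the closed upper half plane $\ol{\C_+}$. Their values on $\R$ are limits from above, and $\arg(\la-e)\in[0,\pi]$ for real $e$. For $\gamma\in[\alpha,\beta]$ put
\[
s=\sqrt{\la-1}\sqrt{\la+1},\qquad s_\ell=\sqrt{\la-\alpha}\sqrt{\la-\beta},\qquad r=\sqrt{\la-\alpha}\sqrt{\la-\gamma}\,s .
\]
On the five intervals into which $\alpha,\gamma,-1,1$ divide $\R$ we have, from left to right,
\begin{equation}\label{signr}
r/|r|=1,\ -\I,\ -1,\ \I,\ 1 .
\end{equation}
Let $\mu(\gamma)$ be the mean value of $\la$ on $(\gamma,-1)$ with respect to the weight $(\la-\gamma)/|r|$. Increasing $\gamma$ multiplies this weight by a nondecreasing function of $\la$, so $\mu(\gamma)$ is nondecreasing. Therefore
\begin{equation}\label{xi}
\xi=\tfrac12(\alpha-\gamma)-\mu(\gamma)
\end{equation}
is a continuous, strictly decreasing function of $\gamma$. Its values at $\gamma=\beta$ and $\gamma=\alpha$ are
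\[
\xi_{cr}'=-2a-\mu(\beta),\qquad \xi_{cr}=\frac{\sqrt{\alpha^2-1}}{\log\big(|\alpha|+\sqrt{\alpha^2-1}\big)} .
\]
The right modulation region is the sector $\xi_{cr}'<n/t<\xi_{cr}$, and the inverse function $\gamma(\xi)$ of \eqref{xi} is the moving band edge of \cite{emt,empt}.

\subsection{Modulated elliptic waves}
Let $\xi\in(\xi_{cr}',\xi_{cr})$ and $\gamma=\gamma(\xi)$. Put $E=[\alpha,\gamma]\cup[-1,1]$ and let $\mathbb M(\xi)$ be the Riemann surface of $r$. Its Abel map (on the upper sheet) and its theta function are given by
\begin{gather*}
J=\int_\gamma^{-1}\frac{d\la}{|r|},\qquad u(\la)=-\frac1{2J}\int_\alpha^\la\frac{d\la}{r},\qquad \tau=\frac{\I}{2J}\int_\alpha^\gamma\frac{d\la}{|r|},\\
\vartheta(v)=\theta\big(v-\tfrac12\mid2\tau\big)=\sum_{k\in\Z}(-1)^k\E^{2\pi\I k^2\tau+2\pi\I kv}.
\end{gather*}

The initial data enter through one phase. Let $W(\la)$ be the Wronskian of the two Jost solutions at $t=0$ (see Section~\ref{s:lax}). Its zeros $\la_j$ outside $[\alpha,\beta]\cup[-1,1]$ are the eigenvalues of the Lax operator. Set $\nu=1$ if $W(\alpha)\ne0$, and $\nu=-1$ in the resonant case $W(\alpha)=0$. With $z(\la)=\la-s(\la)$, introduce for $e<-1$ the Blaschke factor
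\[
B_e(\la)=\frac{z(\la)-z(e)}{1-z(e)z(\la)},\qquad \arg B_e\in[-\pi,0].
\]
It is positive on $\R\setminus[e,1]$, has argument $-\pi$ on $(e,-1)$ and modulus one on $[-1,1]$. Put
\[
\Pi=\prod_{\la_j<\alpha}B_{\la_j}^{-1},\qquad V=B_\alpha^{-\nu/4},\qquad w=\frac{|s\,s_\ell|}{|W|^2}\ \text{ on }(\alpha,\beta),
\]
and
\begin{equation}\label{Delta}
\Delta=-\frac1J\int_\alpha^\gamma\log\big(\Pi^{-2}w|V|^2\big)\frac{d\la}{|r|}+\frac{\pi\nu}2 .
\end{equation}
The function $\vartheta(u-\frac{\Delta}{2\pi})$ has one zero $p_0$ on $\mathbb M(\xi)$, with projection $\la_0\in[\gamma,-1]$. We denote by $\{\hat a(n,t,\xi),\hat b(n,t,\xi)\}$ the finite gap solution of \eqref{tl} with spectrum $E$ and initial Dirichlet divisor $p_0$. As in \cite{empt,tjac}, the upper sheet corresponds to Dirichlet eigenvectors on the right half axis.

\subsection{Main result}

\begin{theorem}\label{main}
Assume \eqref{decay} and $\beta<-1$, and let $\varepsilon>0$. As $t\to\infty$, uniformly for $n/t\in\mathcal I_\varepsilon:=[\xi_{cr}'+\varepsilon,\xi_{cr}-\varepsilon]$,
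\begin{align*}
a(k,t)^2&=\hat a\big(k,t,\tfrac nt\big)^2+O(t^{-1}),\qquad k=n-1,\,n,\\
b(n,t)&=\hat b\big(n,t,\tfrac nt\big)+O(t^{-1}).
\end{align*}
\end{theorem}

This contains \cite[Thm.~1.1]{empt}, which concerns $b(n,t)$ and the sum $a(n,t)^2+a(n-1,t)^2$, and is proved there for $\rho>-\log|z(\alpha)|$.

\begin{remark}
In \cite{empt} the divisor is written in the variable $z$, with $q=z(\alpha)$. The dictionary is $|\chi|=w$, $\ell_{\mathcal V}=\nu$, $\mathcal V=V$, $2A=u$, with the same $\Pi$ and $\tau$. The differential $dz/(z\mathcal S(z))$ used there is a constant multiple of $d\la/r$, and the $+$ side of the cut corresponds to $\la+\I0$. By \eqref{signr}, the formula for $\Delta$ given there becomes \eqref{Delta}. One misprint has to be corrected. In the arXiv version $\mathcal V$ is printed without the constant factor $|q|^{\nu/4}$ contained in our $V$. This factor is forced by the identity $\mathcal V(z^{-1})=\mathcal V(z)^{-1}$, which is stated and used there.
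\end{remark}

\subsection{Remarks on the method of proof}
\begin{itemize}
\item
The vector RH problem involves the solutions at a single site $n$. Its matrix version has no regular invertible solution for certain $n$ and $t$. For this reason \cite{empt} constructs a model solution with poles, proves that these poles cancel, and solves a singular integral equation with a special Cauchy kernel. (Another remedy was found for KdV in \cite{p}; see \cite{empt} for the obstacle to using it here.) We use the sites $n$ and $n+1$ together, as in the matrix of Fokas, Its and Kitaev \cite{fik} for orthogonal polynomials. The determinant is then a Wronskian, so invertibility is automatic. A shift in $n$ already occurs in \cite{empt}, but only for the model.
\item
Near each part of the spectrum, one of the two Weyl solutions is exponentially smaller than the other. We keep the small one and replace the large one by any convenient solution with the same Wronskian. This one step takes the place of all contour deformations and residue conditions. Reflection coefficients and norming constants never appear. Near $[-1,1]$ the same replacement is made in \cite{em}.
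\item
The error estimate is one application of the Cauchy--Pompeiu formula. It follows the classical solution of the Cousin problem \cite[Ch.~1]{h} and is close in spirit to the $\bar\partial$ method of \cite{mm}. No existence or uniqueness theorem for RH problems is used.
\item
Three ingredients of the steepest descent method remain. They are the $g$-function \cite{dvz,emt}, the scalar function which produces $\Delta$ \cite{emt,empt}, and the matching with Airy functions at $\gamma$ \cite{dkmvz}. We prove what we need about them. We quote only standard facts on Jost solutions, the Lax pair, the Baker--Akhiezer function, Cauchy integrals and Airy functions.
\end{itemize}

\section{Solutions of the Lax equations}\label{s:lax}

The Lax pair of \eqref{tl} is
\begin{align*}
(H(t)y)(n)&=a(n,t)y(n+1)+b(n,t)y(n)+a(n-1,t)y(n-1),\\
(P(t)y)(n)&=a(n,t)y(n+1)-a(n-1,t)y(n-1).
\end{align*}
For two solutions $f_1,f_2$ of the system $Hy=\la y$, $\dot y=Py$ we write
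\[
[f_1,f_2]=\begin{pmatrix}f_1(n,t)&f_2(n,t)\\ a(n,t)f_1(n+1,t)&a(n,t)f_2(n+1,t)\end{pmatrix}.
\]
Let $\zeta=(\la-b-s_\ell)/(2a)$. We use the following facts (\cite[Chs.~10, 12]{tjac}, \cite{emt08}).
\begin{itemize}
\item
Every solution of $H(0)y=\la y$ extends uniquely to a solution of the system. The extension is a linear map which is entire in $\la$, real for real $\la$, and preserves square summability near $+\infty$ and near $-\infty$. The Wronskian $\det[f_1,f_2]$ does not depend on $n$ and $t$.
\item
The equation $H(0)y=\la y$ has Jost solutions with $z^{-n}\psi(z,n)\to1$ as $n\to+\infty$ and $\zeta^n\psi_\ell(\zeta,n)\to1$ as $n\to-\infty$. Under \eqref{decay}, the functions $z^{-n}\psi(z,n)$ and $\zeta^n\psi_\ell(\zeta,n)$ are holomorphic in a disc of radius greater than one, real for real argument, and positive at the origin.
\item
The spectrum $\si$ of $H(t)$ does not depend on $t$. It consists of $[\alpha,\beta]\cup[-1,1]$ and of the remaining zeros $\la_j$ of $W=\det[\psi,\psi_\ell]$. These are real, simple and finite in number.
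\end{itemize}
Put $\breve\psi=\psi(z^{-1},\cdot)$ for $\la$ near $[-1,1]$ and $\breve\psi_\ell=\psi_\ell(\zeta^{-1},\cdot)$ for $\la$ near $[\alpha,\beta]$. On these intervals they are the complex conjugates of $\psi$ and $\psi_\ell$, respectively. From now on all four solutions are extended to $t>0$ by the system. Letting $n\to\pm\infty$ at $t=0$ gives
\begin{equation}\label{wr}
\det[\psi,\breve\psi]=s,\qquad \det[\breve\psi_\ell,\psi_\ell]=s_\ell .
\end{equation}
Our basic object is
\[
\Psi=[y_+,y_-],\qquad y_+=\psi,\quad y_-=\frac sW\psi_\ell,\qquad \det\Psi=s .
\]

\begin{lemma}\label{l:w}
The function $(\la-\alpha)^{-\nu/2}w$ is positive and real analytic on $[\alpha,\beta)$, and $|W|\asymp|\la-\alpha|^{(1-\nu)/4}$ near $\alpha$. Moreover,
\begin{alignat}{2}
\frac W{s_\ell}\breve\psi_\ell&=y_++\frac\I w\,y_-&\qquad&\text{near }(\alpha,\beta),\label{rel1}\\
\frac W{s_\ell}\breve\psi_\ell&=\frac\I w\,\ol{y_-},\qquad \im y_-=\frac w2\,y_+&&\text{on }(\alpha,\beta).\label{rel2}
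\end{alignat}
\end{lemma}

\begin{proof}
Let $\breve W=\det[\psi,\breve\psi_\ell]$. By \eqref{wr},
\begin{equation}\label{scat}
s_\ell\psi=W\breve\psi_\ell-\breve W\psi_\ell .
\end{equation}
On $[\alpha,\beta]$ the solution $\psi$ is real and nontrivial. Hence $\breve W=\ol W$ there, and \eqref{scat} gives $|W|\ge c|s_\ell|$ with $c>0$. So $W$ has no zeros on $(\alpha,\beta)$, and as a holomorphic function of $\zeta$ it has at most a simple zero at $\zeta(\alpha)=-1$. The product $W\breve W$ is invariant under $\zeta\mapsto\zeta^{-1}$ and therefore holomorphic in $\la$ near $[\alpha,\beta]$. Since $w=\I s s_\ell/(W\breve W)$, the first claims follow. The same formula for $w$ turns \eqref{scat} into \eqref{rel1} and gives the first identity in \eqref{rel2}. Subtracting these two gives the last one.
\end{proof}

\begin{lemma}\label{l:inf}
For $|\la|>\|H\|$ we have
\begin{equation}\label{weyl}
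\Psi=\begin{pmatrix}1&m_-\\ m_+&1\end{pmatrix}\diag\big(y_+(n,t),\,a(n,t)y_-(n+1,t)\big),
\end{equation}
where $m_\pm$ are given by convergent series
\begin{equation}\label{mexp}
m_+=\frac{a(n,t)^2}{\la}+\cdots,\qquad m_-=\frac1\la+\frac{b(n,t)}{\la^2}+\frac{b(n,t)^2+a(n-1,t)^2}{\la^3}+\cdots .
\end{equation}
For fixed $n$ and $t$, the function $\la^n\E^{t\la}y_+(n,t)$ has a finite nonzero limit as $\la\to\infty$.
\end{lemma}

\begin{proof}
Let $H_+$ and $H_-$ be the restrictions of $H(t)$ to the sites $k>n$ and $k\le n$. Since $y_\pm$ is square summable near $\pm\infty$, formula \eqref{weyl} holds with
\[
m_+=a(n,t)^2\langle\delta_{n+1},(\la-H_+)^{-1}\delta_{n+1}\rangle,\qquad m_-=\langle\delta_n,(\la-H_-)^{-1}\delta_n\rangle .
\]
The Neumann series gives \eqref{mexp}. The last claim holds at $t=0$ because $2\la z\to1$. It persists because the Lax equations give $\dot y_+(n,t)=(2m_++b(n,t)-\la)\,y_+(n,t)$.
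\end{proof}

\section{The model solutions}\label{s:model}

In this section we construct solutions $\hat y_\pm$ for the finite gap operator which behave under complex conjugation in the same way as the solutions of Section~\ref{s:lax}.

The normalized Abel integrals of the third and second kind are defined by
\[
\omega'=-\frac{\la+c_1}{r},\qquad \Omega'=-\frac{\la^2-\frac12(\alpha+\gamma)\la+c_2}{r},\qquad \omega(1)=\Omega(1)=0,
\]
where the real constants $c_1,c_2$ make the integrals over the gap $(\gamma,-1)$ vanish. By \eqref{signr}, both functions are purely imaginary on $E$ and have constant imaginary part in the gap. The functions $\omega+\log\la$ and $\Omega+\la$ are holomorphic at infinity and real on $\R\setminus[\alpha,1]$. The $g$-function is $g=\Omega+\xi\omega$.

\begin{lemma}\label{l:g}
\begin{enumerate}
\item $\re g<0$ on $(\gamma,-1)\cup(1,\infty)$ and at all $\la\notin E$ sufficiently close to $[-1,1]$.
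\item $\re g>0$ on $(-\infty,\alpha)$ and at all $\la\notin E$ sufficiently close to a given interval $[\alpha,\gamma-\delta]$, $\delta>0$.
\item Near $\gamma$ we have $g(\gamma)-g=\frac23f^{3/2}$, where $f$ is holomorphic, real on $\R$, and satisfies $f(\gamma)=0$, $f'(\gamma)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $\mu=\mu(\gamma)\in(\gamma,-1)$ we have
\[
g'=-\frac{(\la-\gamma)(\la-\mu)}{r}.
\]
Indeed, by \eqref{xi} the two sides differ by a constant multiple of $1/r$, and both have zero integral over the gap. Together with \eqref{signr} this gives (c) and the signs on $\R\setminus E$. At each point of $E\setminus\{\gamma\}$, the derivative of $g$ in the local parameter of $\mathbb M(\xi)$ is nonzero. Near such a point the zero set of $\re g$ is thus a single arc, namely the band itself. By connectedness, the sign next to a band is the sign on the adjacent part of $\R\setminus E$.
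\end{proof}

\begin{lemma}\label{l:F}
There is a bounded holomorphic function $L$ in $\C_+$, continuous at infinity and up to $\R\setminus\{\alpha,\gamma,-1\}$, such that $F=V\Pi^{-1}\E^L$ satisfies
\begin{alignat*}{4}
|F|^2&=w^{-1}&\ &\text{on }(\alpha,\gamma),\qquad& |F|&=1&\ &\text{on }(-1,1),\\
F&\in\E^{\I\Delta/2}\R&&\text{on }(\gamma,-1),\qquad& F&\in\R&&\text{on }\R\setminus[\alpha,1].
\end{alignat*}
\end{lemma}

\begin{proof}
Let $h=\log(\Pi^{-2}w|V|^2)$ on $(\alpha,\gamma)$ and $h=\Delta-\pi\nu/2$ on $(\gamma,-1)$. By Lemma~\ref{l:w}, $h$ is Lipschitz on each interval. Put
\[
L(\la)=\frac{r(\la)}{2\pi}\int_\alpha^{-1}\frac{h(\la')\,d\la'}{|r(\la')|\,(\la-\la')} .
\]
The Cauchy integral is continuous up to $\R$ except at $e\in\{\alpha,\gamma,-1\}$, where it is $O(|\la-e|^{-1/2})$ (\cite[\S 29]{musk}). Definition \eqref{Delta} says that $\int h\,d\la/|r|=0$. Hence $L$ is bounded and has a limit at infinity. By the Plemelj formula, $\im(L/r)=-h/(2|r|)$ on $(\alpha,-1)$ and $\im(L/r)=0$ elsewhere on $\R$. In view of \eqref{signr}, this means that $\re L=-h/2$ on $(\alpha,\gamma)$, $\im L=h/2$ on $(\gamma,-1)$, $\re L=0$ on $(-1,1)$ and $\im L=0$ on $\R\setminus[\alpha,1]$. It remains to note that $\arg V=\pi\nu/4$ in the gap.
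\end{proof}

The function $\vartheta$ is even, $1$-periodic and positive on $\R$. It satisfies $\vartheta(v+2\tau)=-\E^{-2\pi\I(v+\tau)}\vartheta(v)$, and its zeros are the simple zeros $\tau+\Z+2\tau\Z$. The Abel map sends $\C_+$ onto the rectangle with vertices $u(\alpha)=0$, $u(\gamma)=-\tau$, $u(-1)=\frac12-\tau$, $u(1)=\frac12$. In particular $u_\infty=u(\infty)$ is real, and $\vartheta(u)$ vanishes only at $\gamma$, like $\sqrt{\la-\gamma}$. Put
\begin{equation}\label{phi}
\phi_\pm(n,t)=c(x)\Big(\frac{\la-\gamma}{\la-\alpha}\Big)^{1/4}\,\frac{\vartheta(u\pm x)}{\vartheta(u)}\,\E^{\pm(n\omega+t\Omega)},
\end{equation}
where
\[
x=-\frac\Delta{2\pi}-\frac1\pi\im\big(n\omega(\gamma)+t\Omega(\gamma)\big),\qquad c(x)=\frac{\vartheta(u_\infty)}{\sqrt{\vartheta(u_\infty+x)\vartheta(u_\infty-x)}} .
\]
These functions are bounded near $\pm1$ and are $O(|\la-e|^{-1/4})$ near $e=\alpha,\gamma$.

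The quotients $\phi_\pm(n,t)/\phi_\pm(0,0)$ are the two branches of the Baker--Akhiezer function with pole $p_0$, in its usual theta representation. We quote from \cite[Chs.~8, 9, 13]{tjac} that they solve $\hat H(t)y=\la y$, where $\hat H$ is the Jacobi operator with coefficients $\hat a,\hat b$, that they are square summable near $\pm\infty$ for $\la\in\C_+$, and that their Wronskian is $r/(\la-\la_0)$. For such solutions the bracket $[\cdot,\cdot]$ is formed with $\hat a$. Define
\[
\hat\Psi=[\hat y_+,\hat y_-],\qquad \hat y_\pm=F^{\pm1}\phi_\pm .
\]

\begin{lemma}\label{l:model}
\begin{enumerate}
\item $\det\hat\Psi=\det[\phi_+,\phi_-]=s$.
\item The solutions $\hat y_\pm$ are real on $\R\setminus E$, and
\[
\hat y_-=\ol{\hat y_+}\ \text{ on }(-1,1),\qquad \hat y_+=\frac\I w\,\ol{\hat y_-}\ \text{ on }(\alpha,\gamma).
\]
\item Lemma~\ref{l:inf} holds for $\hat\Psi$, with hats on all quantities.
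\item Let $n=\xi t$ and $\si_3=\diag(1,-1)$. Then $N=\hat\Psi\E^{-tg\si_3}$ and $N^{-1}$ are bounded on compact subsets of $\ol{\C_+}\setminus\{\alpha,\gamma,\pm1,\la_j\}$, uniformly in $t$ and locally uniformly in $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $c(x)^2\vartheta(u+x)\vartheta(u-x)/\vartheta(u)^2$ is even and elliptic in $u$, hence rational in $\la$, and it equals $1$ at infinity. For $n=t=0$ it is therefore $(\la-\la_0)/(\la-\gamma)$. So $\det[\phi_+,\phi_-]=\phi_+(0,0)\phi_-(0,0)\,r/(\la-\la_0)=s$.

(b) On $\R\setminus[\alpha,1]$ all factors in \eqref{phi} are real. In the gap $\ol u=u+2\tau$, so $\vartheta(u\pm x)/\vartheta(u)\in\E^{\pm\I\pi x}\R$. By the choice of $x$ this gives $\phi_\pm\in\E^{\mp\I\Delta/2}\R$. On $E$ we have $\ol u=-u$ modulo $1$, and $n\omega+t\Omega$ is imaginary. The fourth root has argument $0$ on $(-1,1)$ and $\pi/4$ on $(\alpha,\gamma)$. Hence $\phi_-=\ol{\phi_+}$ on the first interval and $\phi_+=\I\ol{\phi_-}$ on the second. Now apply Lemma~\ref{l:F}.

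(c) The proof of \eqref{weyl} and \eqref{mexp} is unchanged, and the limit is read off from \eqref{phi}.

(d) The exponential factors in $N$ cancel, except for $\E^{\pm\omega}$ in the second row. What remains depends on $n$ and $t$ only through $\hat a\le|\alpha|$ and through continuous periodic functions of the real phases $x$. The bounds for $L$ are locally uniform in $\xi$, because the Lipschitz norms of $h$ are. Finally, $\det N=s$.
\end{proof}

\section{Comparison of the exact and the model solutions}\label{s:comp}

We shall show that
\[
M=\Psi\hat\Psi^{-1},\qquad \xi=n/t,
\]
is almost constant near $\la=\infty$. Since $\mathcal I_\varepsilon$ is compact, it suffices to do so for $\xi$ in a small neighbourhood of a given $\xi_0\in\mathcal I_\varepsilon$. Let $\gamma_0=\gamma(\xi_0)$. We cover the Riemann sphere by four open sets, which do not depend on $n$ and $t$:
\begin{align*}
U_*&=\{\la:|\la-\gamma_0|<2\delta\},\\
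U_+&=\{\la:\dist(\la,\si\cap[\gamma_0+\delta,\infty))<\delta'\},\\
U_-&=\{\la:\dist(\la,\si\cap(-\infty,\gamma_0-\delta])<\delta'\},\\
U_0&=\{\la:\dist(\la,\si)>\delta'/2\}\cup\{\infty\}.
\end{align*}
Consider first $\xi=\xi_0$. Choose $\delta$ so small that $\ol{U_*}\cap\R\subset(\alpha,\beta)$, that $w^{\pm1/2}$ and $f$ are holomorphic near $\ol{U_*}$, and that $\re f'>0$ there. Then $f$ maps $U_*\cap\C_+$ into $\C_+$. Next choose $\delta'<\delta/2$ so small that each component of $\ol{U_\pm}$ surrounds just one interval or one eigenvalue, that the solutions in \eqref{tilde} below are defined on it, and that for some $c>0$
\begin{equation}\label{signs}
\begin{gathered}
\re g\le-c\ \text{ on }U_+\cap(U_0\cup U_*),\qquad \re g\ge c\ \text{ on }U_-\cap U_0,\\
\re f\le-c\ \text{ on }U_-\cap U_* .
\end{gathered}
\end{equation}
This is possible by Lemma~\ref{l:g}. By continuity these properties persist for $\xi$ near $\xi_0$. Note that $U_+\cap U_-=\emptyset$. All other overlaps stay away from $\alpha,\gamma,\pm1,\la_j$, so Lemma~\ref{l:model}(d) applies to their upper halves.

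\begin{theorem}\label{t:local}
There are holomorphic functions $R_j:U_j\to SL_2(\C)$, $j\in\{0,+,-,*\}$, such that $R_0=M$ in $U_0\cap\C_+$, the matrix $R_0(\infty)=\diag(\kappa,\kappa^{-1})$ is diagonal, and
\begin{equation}\label{trans}
R_j^{-1}R_k=\id+O(t^{-1})\quad\text{on }U_j\cap U_k,
\end{equation}
uniformly for $\xi$ near $\xi_0$.
\end{theorem}

\begin{proof}
We define each $R_j$ in the upper half of $U_j$. We then check that it is continuous and real on $U_j\cap\R$, except at finitely many points $e$ where it is $O(|\la-e|^{-1/2})$. By Schwarz reflection it extends holomorphically to $U_j$, the points $e$ being removable. For the same reason it suffices to prove \eqref{trans} in $\C_+$.

\smallskip
\emph{Step 1: Away from the spectrum.} On $U_0\cap\R$ both $\Psi$ and $\hat\Psi$ are real, so $R_0=M$ is holomorphic in $U_0\setminus\{\infty\}$. By Lemmas~\ref{l:inf} and \ref{l:model}(c), for large $\la$
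\[
M=\begin{pmatrix}1&m_-\\ m_+&1\end{pmatrix}\begin{pmatrix}k_1&0\\0&k_2\end{pmatrix}\begin{pmatrix}1&\hat m_-\\ \hat m_+&1\end{pmatrix}^{-1},
\]
where $k_1=y_+(n,t)/\hat y_+(n,t)$ has a finite limit $\kappa=\kappa(n,t)\ne0$. Since $\det M=1$, it follows that $M\to\diag(\kappa,\kappa^{-1})$.

\smallskip
\emph{Step 2: Near the spectrum, away from $\gamma$.} If a solution $y$ has the column $(v_1,v_2)^\top$ at $n=t=0$, let $y^\perp$ be the solution with the column $(-v_2,v_1)^\top/(v_1^2+v_2^2)$ there. Then $\det[y,y^\perp]=1$. The solutions $\psi$ and $\psi^\perp$ are real analytic on $\R\setminus[-1,1]$, and $\psi_\ell$ and $\psi_\ell^\perp$ are real analytic on $\R\setminus[\alpha,\beta]$. Put
\begin{equation}\label{tilde}
\ti y_-=\begin{cases}\breve\psi&\text{near }[-1,1],\\ s\psi^\perp&\text{elsewhere in }U_+,\end{cases}\qquad
\ti y_+=\begin{cases}W\breve\psi_\ell/s_\ell&\text{near }[\alpha,\gamma_0-\delta],\\ -W\psi_\ell^\perp&\text{elsewhere in }U_-,\end{cases}
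\end{equation}
and
\[
R_+=[y_+,\ti y_-]\hat\Psi^{-1},\qquad R_-=[\ti y_+,y_-]\hat\Psi^{-1}.
\]
Both brackets have determinant $s$. On $\R\setminus E$ all solutions involved are real. On $(-1,1)$ we have $\ti y_-=\ol{y_+}$, and on $(\alpha,\gamma)$ we have $\ti y_+=\I w^{-1}\ol{y_-}$ by \eqref{rel2}. These are the relations of Lemma~\ref{l:model}(b). Thus complex conjugation multiplies the bracket and $\hat\Psi$ on the right by the same matrix, and $R_\pm$ is real on $E$ too.

The possible singular points are $\pm1$, $\alpha$ and the eigenvalues $\la_j<\alpha$. At $\pm1$ all solutions involved are bounded, so $R_+=O(|s|^{-1})$. For the other points write
\[
R_-=[F^{-1}\ti y_+,\,Fy_-]\,[\phi_+,\phi_-]^{-1}.
\]
At $\la_j<\alpha$ both $F$ and $W$ have a simple zero, so $R_-$ is bounded. At $\alpha$ we have $|F|\asymp|\la-\alpha|^{-\nu/4}\asymp|W|\,|\la-\alpha|^{-1/4}$, so each of the two factors is $O(|\la-\alpha|^{-1/4})$. Hence $R_\pm$ is holomorphic in $U_\pm$.

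Because the Wronskians agree, $\ti y_\mp=y_\mp+\varrho_\pm y_\pm$ with scalar functions $\varrho_\pm(\la)$ which do not depend on $n$, $t$ or $\xi$. They are continuous on the closures of the upper halves of the overlaps. By \eqref{signs},
\begin{equation}\label{exp}
\begin{aligned}
M^{-1}R_+&=N\begin{pmatrix}1&\varrho_+\E^{2tg}\\0&1\end{pmatrix}N^{-1}=\id+O(\E^{-2ct})&&\text{on }U_+\cap(U_0\cup U_*),\\
M^{-1}R_-&=N\begin{pmatrix}1&0\\ \varrho_-\E^{-2tg}&1\end{pmatrix}N^{-1}=\id+O(\E^{-2ct})&&\text{on }U_-\cap U_0 .
\end{aligned}
\end{equation}

\smallskip
\emph{Step 3: Near $\gamma$.} Let $\eta=t^{2/3}f(\la)$, so that $\arg\eta\in[0,\pi]$ and $-\frac23\eta^{3/2}=t(g-g(\gamma))$. Put
\begin{align*}
\mathcal A&=\begin{pmatrix}\Ai(\eta)&\frac12(\I\Ai-\Bi)(\eta)\\[1mm] \Ai'(\eta)&\frac12(\I\Ai'-\Bi')(\eta)\end{pmatrix}w^{-\si_3/2},\\
\mathcal A_0&=\frac{\eta^{-\si_3/4}}{2\sqrt\pi}\begin{pmatrix}1&-1\\-1&-1\end{pmatrix}\E^{-\frac23\eta^{3/2}\si_3}\,w^{-\si_3/2}.
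\end{align*}
Both matrices have determinant $-1/(2\pi)$. We define
\[
R_*=\big(\Psi\mathcal A^{-1}\big)\big(\mathcal A_0\hat\Psi^{-1}\big).
\]
For real $\la$ the first column of $\mathcal A$ is real, and the imaginary part of the second column is $w/2$ times the first. By \eqref{rel2} the same is true of $\Psi$, so the first factor is real. For $\la>\gamma$ both $\mathcal A_0$ and $\hat\Psi$ are real. For $\la<\gamma$, in each of them the first column is $\I/w$ times the conjugate of the second. So the second factor is real too, and it is $O(|\la-\gamma|^{-1/2})$. Hence $R_*$ is holomorphic in $U_*$.

We quote from \cite[(9.7.5), (9.7.6), (9.2.11)]{dlmf} that, as $\eta\to\infty$ in a closed subsector of $|\arg\eta|<\pi$,
\[
\begin{pmatrix}\Ai(\eta)\\ \Ai'(\eta)\end{pmatrix}=\frac{\eta^{-\si_3/4}}{2\sqrt\pi}\left(\begin{pmatrix}1\\-1\end{pmatrix}+O(\eta^{-3/2})\right)\E^{-\frac23\eta^{3/2}},
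\]
and that
\[
\tfrac12(\I\Ai-\Bi)(\eta)=\E^{\frac{5\pi\I}6}\Ai\big(\E^{-\frac{2\pi\I}3}\eta\big),\qquad
\tfrac12(\Ai-\I\Bi)(\eta)=\E^{-\frac{\pi\I}3}\Ai\big(\E^{-\frac{4\pi\I}3}\eta\big).
\]
On the overlaps $|\eta|^{3/2}\asymp t$, and $|\E^{tg(\gamma)}|=1$. On $U_*\cap(U_0\cup U_+)$ the argument of $\eta$ stays away from $\pi$. The expansion and the first identity then give
\begin{equation}\label{match}
\E^{tg\si_3}\mathcal A^{-1}\mathcal A_0\,\E^{-tg\si_3}=\id+O(t^{-1}).
\end{equation}
Consequently, on this set
\[
M^{-1}R_*=\hat\Psi\mathcal A^{-1}\mathcal A_0\hat\Psi^{-1}=N\big(\id+O(t^{-1})\big)N^{-1}=\id+O(t^{-1}).
\]
Together with \eqref{exp}, this proves \eqref{trans} on all overlaps except $U_-\cap U_*$. There $\varrho_-=\I/w$ by \eqref{rel1}, so
\[
R_-^{-1}R_*=\hat\Psi\ti{\mathcal A}^{-1}\mathcal A_0\hat\Psi^{-1},\qquad \ti{\mathcal A}=\mathcal A\begin{pmatrix}1&0\\ \I/w&1\end{pmatrix}.
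\]
The matrix $\ti{\mathcal A}$ arises from $\mathcal A$ when $\Ai$ in the first column is replaced by $\frac12(\Ai-\I\Bi)$. By \eqref{signs} we have $\arg\eta\in[\pi/2,\pi]$ here. The expansion and the two identities now give \eqref{match} for $\ti{\mathcal A}$, and \eqref{trans} follows as before.
\end{proof}

\section{Completion of the asymptotic analysis}\label{s:end}

\begin{lemma}\label{l:glue}
Let $U_0,\dots,U_m$ be an open cover of the Riemann sphere with $U_1,\dots,U_m$ bounded. There are $C,d_0>0$, depending only on the cover, with the following property. If $R_j:U_j\to GL_2(\C)$ are holomorphic and $\|R_j^{-1}R_k-\id\|\le d\le d_0$ on all overlaps, then
\[
\|R_0(\infty)^{-1}R_0(\la)-\id\|\le Cd,\qquad \la\notin U_1\cup\dots\cup U_m .
\]
\end{lemma}

\begin{proof}
After multiplying all $R_j$ on the left by one constant matrix, we may assume $R_0(\infty)=\id$. Fix a smooth partition of unity $\{e_j\}$ subordinate to the cover and put $S=\sum_je_jR_j$. This function is smooth on the sphere, hence bounded. Since $\sum_j\bar\partial e_j=0$, on $U_k$ we have
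\[
S=R_k\big(\id+O(d)\big),\qquad \bar\partial S=R_k\sum_j(\bar\partial e_j)\big(R_k^{-1}R_j-\id\big).
\]
Thus $\|\bar\partial S\|\le C_1d\,\|S\|$ for small $d$, and $\bar\partial S$ is supported in a fixed compact subset of $\C$. The Cauchy--Pompeiu formula
\[
S(\la)=\id+\frac1\pi\iint_\C\frac{\bar\partial S(\la')}{\la-\la'}\,d^2\la'
\]
gives $\sup\|S-\id\|\le C_2d\,(1+\sup\|S-\id\|)$. For $C_2d\le\frac12$ this implies $\sup\|S-\id\|\le2C_2d$. Outside $U_1\cup\dots\cup U_m$ we have $S=R_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a circle $|\la|=K>\|H\|$ which encloses $U_\pm$ and $U_*$. By Theorem~\ref{t:local} and Lemma~\ref{l:glue}, on its upper half
\[
\Psi=\diag(\kappa,\kappa^{-1})\big(\id+O(t^{-1})\big)\hat\Psi .
\]
The functions $\hat m_\pm$ are uniformly bounded there, since $\|\hat H\|=|\alpha|\le\|H\|$. Taking the ratio of the two entries in each column, we obtain from \eqref{weyl}
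\[
\kappa^{-2}m_-=\hat m_-+O(t^{-1}),\qquad \kappa^2m_+=\hat m_++O(t^{-1}).
\]
By complex conjugation this holds on the whole circle, and hence for each coefficient in \eqref{mexp}. The first coefficient of $m_-$ gives $\kappa^{-2}=1+O(t^{-1})$. Its next two coefficients give the claims for $b(n,t)$ and $a(n-1,t)^2$. The first coefficient of $m_+$ gives the claim for $a(n,t)^2$. All estimates are uniform for $n/t$ near $\xi_0$, and finitely many such neighbourhoods cover $\mathcal I_\varepsilon$.
\end{proof}

\section{Discussions}

The only error which is not exponentially small is the remainder in the Airy expansion \eqref{match}. The exponential decay \eqref{decay} serves to continue the Jost solutions slightly across their own bands, which is why its rate plays no role.

Resonances at $\beta$ and $\pm1$ never enter, because the bracket defining $R_+$ does not involve $W$. A resonance at $\alpha$ enters only through the exponent $\nu$, and even this can be removed from \eqref{Delta}. Indeed, $\int_\R\log B_\alpha\,d\la/r=0$ by Cauchy's theorem. By \eqref{signr}, the imaginary part of this identity reads $\int_\alpha^\gamma\log|B_\alpha|\,d\la/|r|=-\pi J$. So the contribution of $V$ in \eqref{Delta} cancels the term $\pi\nu/2$, and in both the resonant and the nonresonant case
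\[
\Delta=\frac1J\int_\alpha^\gamma\log\frac{\Pi^2\,|W|^2}{|s\,s_\ell|}\,\frac{d\la}{|r|}.
\]

\end{document}
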